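# Probability Estimation Is Optimal with Finite Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a finite-data converse for randomness generation against classical side information. It covers every success test and every seeded extractor, in every finite Bell-test configuration with a fixed input distribution. At any positive output rate, each protocol is matched by probability estimation and two-universal hashing, up to a factor in the error that is polynomial in the number of trials. As consequences we obtain the optimal error exponent at all rates, its second-order correction, and the minimum latency to leading order. We also solve the rate-tradeoff problem of Zhang, Knill and Bierhorst, both for uniform bits and for smooth min-entropy. The quantity that governs the latency is strictly smaller than the statistical strength of the Bell test.

---

A Bell test can certify that the outputs of untrusted devices are unpredictable [1]. Loophole-free tests produce little randomness per trial, so an application that needs a fresh block of bits with a very small error must wait for many trials. It is therefore important to know how much of this wait is unavoidable.

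Zhang, Knill and Bierhorst [2] shortened the wait with probability estimation, in which randomness is certified by a product of probability estimation factors (PEFs). The method attains the best asymptotic rate at constant error [2–4]. For errors that decrease exponentially with the number of trials, Ref. [2] gave a lower bound on the rate and asked for the best rate over all protocols. It also related the latency to the statistical strength of the Bell test.

Later work has mainly improved what can be achieved. Probability estimation was extended to quantum side information [5] and connected to entropy accumulation [6,7]. The sharpest current analyses [7,8] bound a Rényi entropy and pass it directly to a hashing theorem [9,10]. Attacks with independent and identically distributed (i.i.d.) trials cannot be expected to prove such analyses optimal. Indeed, Wooltorton, Brown and Fawzi [11] ruled out the natural chain rule that would give a tight reduction to these attacks in the device-independent setting.

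Known converses for extraction do not settle the question either. Radhakrishnan and Ta-Shma [12] treat extractors that must work for all sources of a given min-entropy, whereas a Bell-test protocol needs to handle only sources that devices can produce. Regula and Cheng [13] determine the error for a given source up to a constant factor, but for four-universal hash families. An extractor tailored to the source can do better than a random hash function by making biases cancel [9].

Here we show that devices with memory can always prevent such cancellations. To our knowledge, this gives the first converse for device-independent randomness generation that holds for all protocols and is tight at every error exponent. The achievability part of our main theorem combines known tools, and the converse is the new part. We first state the general results and then specialize them to Bell tests. All proofs are in the appendices.

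*Theory.* We use the setting of Ref. [2] with finite value spaces and logarithms to base 2. An experiment has $n$ trials with inputs $\mathbf Z=(Z_i)$ and outputs $\mathbf C=(C_i)$. The adversary holds classical side information $E$. We write $N=n+1$, and $d$ for the number of values of a single result $CZ$.

The trial model $\mathcal C$ is a closed convex set of distributions $\sigma(cz)=\pi(z)\sigma(c|z)$ with a fixed input distribution $\pi>0$. A distribution $\mu$ of $\mathbf{CZ}E$ is *allowed* if each trial's distribution, given $E$ and the earlier results, lies in $\mathcal C$.

We assume that $\mathcal C$ is *spanning*: for each $z$, the vectors $\sigma(\cdot|z)$ with $\sigma\in\mathcal C$ span the space of all real functions of $c$. Bell-test models are spanning because they contain the devices with constant outputs. Some such assumption is needed, since a trusted fair coin gives bits with no error.

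A *protocol* for $b\ge1$ bits is any function of $\mathbf{CZ}$ and an independent public seed $S$ of arbitrary length. Its value $K$ is one of $M=2^b$ strings, in which case it succeeds, or the abort symbol $\perp$. This definition includes adaptive analyses and early stopping. The *soundness error* is the supremum over allowed $\mu$ of the usual composable quantity

$$
\frac12\,\mathbb E\sum_{k=1}^{M}\Big|\mathbb P_\mu(K=k|S\mathbf ZE)-\frac1M\mathbb P_\mu(K\ne\perp|S\mathbf ZE)\Big| .\tag{1}
$$

Honest devices have i.i.d. results with some distribution $\nu\in\mathcal C$, and we write $\mathbb P_\nu$ for the resulting probabilities.

Following Ref. [2], a function $F\ge0$ of $cz$ is a PEF with power $\beta$ if

$$
\sum_{cz}\pi(z)F(cz)\sigma(c|z)^{1+\beta}\le1\quad\text{for all }\sigma\in\mathcal C .
$$

We allow $\beta=0$. For $\beta>0$, the best rate of a PEF at $\nu$ is $g(\beta)=\max_F\mathbb E_\nu(\log F)/\beta$.

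For any distribution $t$ of $CZ$, whether or not it lies in $\mathcal C$, define

$$
\Gamma_t(R)=\max_{0\le\beta\le1}\ \max_{F}\ \frac{\mathbb E_t(\log F)-\beta R}{1+\beta},\tag{2}
$$

where $F$ ranges over PEFs with power $\beta$. Let $\hat t$ be the empirical distribution of the $n$ results. The *score* of the experiment is $\Lambda=n\Gamma_{\hat t}(b/n)$. Our main theorem says that the score determines the error that can be certified.

**Theorem 1.** *There is a constant $c_{\mathcal C}$, depending only on the model, such that the following hold for all $n,b\ge1$ with*

$$
\Delta=c_{\mathcal C}\Big(\log N+\min\Big\{\frac nb\log N,\ \sqrt{n\log N}\Big\}\Big).
$$

*(a) For each real $x$, the protocol that succeeds when $\Lambda\ge x$ and then outputs a two-universal hash of $\mathbf C$ has soundness error at most $\frac32N^d2^{-x}$.*

*(b) Every protocol with soundness error at most $\epsilon$ satisfies, for every $\nu\in\mathcal C$,*

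$$
\mathbb P_\nu\big(K\ne\perp\ \text{and}\ \Lambda<\log(1/\epsilon)-\Delta\big)\le 1/N .
$$

Any protocol can therefore be replaced by the one in (a) with $x=\log(1/\epsilon)-\Delta$. The success probability falls by at most $1/N$, simultaneously for all honest devices. The error bound grows by a factor that is polynomial in $n$ when $b/n$ is bounded away from zero, and subexponential for every $b$.

The attack behind (b) uses a random table that selects the next trial's distribution from the past outputs. A set of output sequences of small total probability then looks honest but carries little entropy. To keep other sequences from cancelling the resulting bias, the devices perturb one trial, with an independent random sign for each history. A martingale argument shows that every protocol has a trial at which this perturbation is effective.

To state the consequences, fix $\nu\in\mathcal C$ and $\kappa\in(0,1)$. Let $\epsilon^*(n,b)$ be the infimum of the soundness errors of protocols with $\mathbb P_\nu(K\neq\perp)\ge\kappa$. The minimum latency $n^*(b,\epsilon)$ is the least $n$ with $\epsilon^*(n,b)\le\epsilon$. We write $\Phi$ for the standard normal distribution function.

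**Corollary 2.** *(a) If $b/n\to R\ge0$, then*

$$
\frac1n\log\frac1{\epsilon^*(n,b)}\to\Gamma_\nu(R)=\sup_{0<\beta\le1}\frac{\beta}{1+\beta}\big(g(\beta)-R\big).\tag{3}
$$

*(b) Suppose that $\Gamma_\nu$ is differentiable at $R>0$, which holds for all but countably many $R$. Let $(\beta,F)$ attain Eq. (2) at $t=\nu$, and put $V=\mathrm{Var}_\nu(\log F)/(1+\beta)^2$. Then*

$$
\log\frac1{\epsilon^*(n,\lceil Rn\rceil)}=n\Gamma_\nu(R)-\sqrt{nV}\,\Phi^{-1}(\kappa)+o(\sqrt n).
$$

*(c) Suppose that $\Gamma_\nu(0)>0$. If $\epsilon\to0$ and $b/\log(1/\epsilon)\to x\in[0,\infty)$, then*

$$
\frac{n^*(b,\epsilon)}{\log(1/\epsilon)}\to\inf_{0<\beta\le1}\frac{1+\beta+\beta x}{\beta g(\beta)} .\tag{4}
$$

In Ref. [2], an error $\epsilon=2^{-\gamma n}$ is said to have certificate rate $\gamma$. By Eq. (3), for $0<\gamma<\Gamma_\nu(0)$ the best rate of uniform bits at this certificate rate is

$$
R^*(\gamma)=\max_{0<\beta\le1}\big[g(\beta)-(1+1/\beta)\gamma\big].
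$$

For $\gamma>\Gamma_\nu(0)$ and large $n$, not even one bit can be produced.

The tradeoff problem was originally posed for entropy, and we solve that version too. For an event $\phi$, the smooth min-entropy $H^\epsilon_{\min}(\mathbf C|\mathbf ZE;\phi)$ is the largest value of $-\log\sum_{\mathbf ze}\max_{\mathbf c}\mu'(\mathbf{cz}e)$ over distributions $\mu'$ within total-variation distance $\epsilon$ of $\mu(\cdot|\phi)$. Call an entropy rate $H$ *achievable* at certificate rate $\gamma$ if there are events $\phi_n$ determined by $\mathbf{CZ}$ with two properties. First, $\mathbb P_\nu(\phi_n)\to1$. Second, for large $n$, every allowed $\mu$ with $\mathbb P_\mu(\phi_n)\ge\kappa$ has $H_{\min}^{2^{-\gamma n}}(\mathbf C|\mathbf ZE;\phi_n)\ge nH$.

**Theorem 3.** *For $\gamma>0$, the supremum of the achievable entropy rates is*

$$
\sup_{\beta>0}\ \max\Big\{g(\beta)-\frac\gamma\beta,\ \frac{\beta g(\beta)}{1+\beta}\Big\}.\tag{5}
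$$

The first expression is the lower bound of Ref. [2]. It is tight for $\gamma<\sup_\beta\beta g(\beta)/(1+\beta)$. Beyond this point the optimal entropy rate is constant in $\gamma$, although the earlier bound keeps decreasing.

*Applications.* Consider a Bell-test model that contains all local realistic distributions, and let $\nu$ be nonlocal. Its statistical strength $s_\nu$ is the minimum of the Kullback–Leibler divergence $D_{\rm KL}(\nu\|\sigma)$ over local realistic $\sigma$ [14]. Ref. [2] uses $s_\nu$ as the measure of latency. For a fixed number of bits, Eq. (4) gives the exact leading behavior

$$
n^*(b,\epsilon)\sim\frac{\log(1/\epsilon)}{\Gamma_\nu(0)} .
$$

We show in Appendix E that $\Gamma_\nu(0)<s_\nu$. Thus producing one bit with a small error $\epsilon$ takes more trials, by a constant factor, than rejecting local realism at significance $\epsilon$.

In the two-party, two-setting, two-outcome (CHSH) configuration this factor is at most $\log(8/3)\approx1.415$. Specifically, for every model between the local and the non-signaling polytopes, including the quantum model,

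$$
\frac{s_\nu}{\log(8/3)}\le\Gamma_\nu(0)<s_\nu .\tag{6}
$$

For an explicit example, take the non-signaling model with uniform inputs. Let $\nu$ win the CHSH game with probability $\chi>3/4$, with all winning results equally likely and all losing results equally likely. The Werner-state distributions of Ref. [2] have this form. Then

$$
\Gamma_\nu(R)=\max_{0\le\beta\le\log(4\chi/3)}\frac{\beta(\chi-R)+(1-\chi)\log(4-3\cdot2^\beta)}{1+\beta}.\tag{7}
$$

For the Popescu–Rohrlich (PR) box, $\chi=1$ and $s_\nu=\log(4/3)$, so the lower bound in Eq. (6) is attained.

In summary, no change of statistical test or extractor can improve the error exponent of probability estimation with two-universal hashing, or its latency to leading order. The converse also limits protocols secure against quantum side information, but we do not claim that it is tight for them. Our attacks use large tables and the past outputs of all stations, as the model of Ref. [2] permits, and we have not optimized $c_{\mathcal C}$. It remains open whether the remainder for short outputs can be made logarithmic, and what the tradeoff is when the input distribution is only partly known.

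# Appendix

## A. Notation

We write $x^+=\max\{x,0\}$, denote the indicator of $\phi$ by $[\![\phi]\!]$, and set $0\log0=0$. The constants $c_0,c_1,c_2$ and those implicit in $O(\cdot)$ depend only on $\mathcal C$. A hash family with $M$ values is two-universal if any two distinct arguments collide with probability at most $1/M$.

Since $\mathcal C$ is convex and spanning, it has a member $\sigma^\circ$ with full support, which we fix.

A *type* is a possible value of $\hat t$. There are at most $N^d$ types. A sequence of type $t$ satisfies

$$
\nu^{\otimes n}(\mathbf{cz})=2^{-nD_{\rm KL}(t\|\nu)}\,t^{\otimes n}(\mathbf{cz}).\tag{A1}
$$

We use the fact that a finite, convex, lower semicontinuous function on a simplex is continuous (Ref. [15], Thm. 10.2).

## B. Properties of PEFs

The constraint at $\sigma^\circ$ bounds the PEFs uniformly for bounded $\beta$. Hence the feasible sets in Eq. (2) and in the definition of $g$ are compact, and the maxima are attained.

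We need a dual form of Eq. (2). A related duality appears in Ref. [7]. For a distribution $\tau$ of $CZ$, let

$$
\delta(\tau)=\min_{\sigma\in\mathcal C}D_{\rm KL}(\tau\|\sigma),\qquad h(\tau)=-\sum_{cz}\tau(cz)\log\frac{\tau(cz)}{\pi(z)} .
$$

The function $h$ is continuous and can be negative. The function $\delta$ is finite, convex and lower semicontinuous, hence continuous.

**Definition 4.** A *decomposition* of $t$ is a finite convex combination $t=\sum_\ell\omega_\ell\tau_\ell$ of distributions, with all $\omega_\ell>0$. Its *cost* is $D=\sum_\ell\omega_\ell\delta(\tau_\ell)$ and its *growth rate* is $r=\sum_\ell\omega_\ell h(\tau_\ell)$. The set of resulting pairs $(D,r)$ is denoted by $\mathcal D_t$.

The set $\mathcal D_t$ is a slice of the convex hull of the graph of $(\delta,h)$. It is therefore convex and compact. By Carathéodory's theorem, each of its points arises from a decomposition with at most $d+2$ terms. Define

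$$
G_t(\theta)=\min_{(D,r)\in\mathcal D_t}(D+\theta r).
$$

**Lemma 5.** *For $\beta\ge0$ and $\theta=\beta/(1+\beta)$, the maximum of $\mathbb E_t(\log F)/(1+\beta)$ over PEFs with power $\beta$ is $G_t(\theta)$. Moreover,*

$$
\Gamma_t(R)=\min_{(D,r)\in\mathcal D_t}\Big[D+\tfrac12(r-R)^+\Big],\tag{B1}
$$

*and $\Gamma_t(R)$ is continuous in $t$ and $\frac12$-Lipschitz in $R$.*

*Proof.* Let $F>0$. The Gibbs variational formula and the identity $\mathbb E_\tau\log\sigma(C|Z)=-D_{\rm KL}(\tau\|\sigma)-h(\tau)$ give

$$
\log\sum_{cz}\pi(z)F(cz)\sigma(c|z)^{1+\beta}
=\max_\tau\big[\mathbb E_\tau(\log F)-(1+\beta)D_{\rm KL}(\tau\|\sigma)-\beta h(\tau)\big].
$$

So $F$ is a PEF exactly when the affine function $\tau\mapsto\mathbb E_\tau(\log F)/(1+\beta)$ lies below $\delta+\theta h$. Every affine function on the simplex has this form. The supremum of the affine minorants at $t$ is the convex envelope of $\delta+\theta h$ at $t$, which is $G_t(\theta)$. A PEF with zeros is the limit of the positive PEFs $(1-\eta)F+\eta$ as $\eta\to0$, so the first claim follows.

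We now have $\Gamma_t(R)=\max_{0\le\theta\le1/2}\min_{\mathcal D_t}[D+\theta(r-R)]$, and the minimax theorem gives Eq. (B1). The Lipschitz property is immediate. As a finite-valued supremum of affine functions of $t$, the function $\Gamma_t(R)$ is convex and lower semicontinuous, hence continuous. ∎

For $\nu\in\mathcal C$, the one-term decomposition has cost zero. Thus $G_\nu(0)=0$, which gives the equality in Eq. (3). It also gives $g(\beta)\le h(\nu)$, the conditional Shannon entropy of $C$ given $Z$.

Next, let $F$ be a PEF with power $\beta$ and put $T_n=\prod_iF(C_iZ_i)$. Applying the PEF inequality trial by trial, as in Ref. [2], shows that $\mathbb E_\mu[T_n\,\mu(\mathbf C|\mathbf ZE)^\beta]\le1$ for allowed $\mu$. Let $\phi$ be an event determined by $\mathbf{CZ}$ on which $T_n\ge T>0$, and set $\tilde\mu(\mathbf c)=\mu(\mathbf c|\mathbf ZE)[\![\phi(\mathbf c\mathbf Z)]\!]$. Then

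$$
\mathbb E\sum_{\mathbf c}\tilde\mu(\mathbf c)^{1+\beta}\le1/T .\tag{B2}
$$

The next lemma applies Hayashi's truncation argument [9] to this bound.

**Lemma 6.** *If $0\le\beta\le1$, the protocol that succeeds on $\phi$ and outputs a two-universal hash of $\mathbf C$ has soundness error at most $\frac32(M^\beta/T)^{1/(1+\beta)}$.*

*Proof.* Split $\tilde\mu$ into its values above $\lambda$ and its values at most $\lambda$. The first part contributes to Eq. (1) at most its expected total weight. By Eq. (B2), this is at most $\lambda^{-\beta}/T$.

By two-universality and the Cauchy–Schwarz inequality, the second part contributes at most

$$
\frac12\Big(M\,\mathbb E\sum_{\mathbf c:\,\tilde\mu(\mathbf c)\le\lambda}\tilde\mu(\mathbf c)^2\Big)^{1/2}\le\frac12\big(M\lambda^{1-\beta}/T\big)^{1/2}.
$$

Choose $\lambda=(MT)^{-1/(1+\beta)}$ and add the two bounds. ∎

## C. Attacks with Random Tables

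The weights defined below form a multiplicative cascade, and Lem. 7 is the standard decomposition of a cascade along one path [16]. Biasing an outcome at a large martingale increment is an idea from coin flipping [17]. Conditions on the span of a model also occur in impossibility results for seedless extraction [18].

Fix $\nu\in\mathcal C$ and a finite set of labels $\ell$ with probabilities $\omega_\ell>0$. Fix also distributions $\sigma_\ell\in\mathcal C$ and a conditional distribution $q(\ell|cz)$.

A *node* is a string of at most $n$ outputs. A *random table* assigns independent labels with distribution $\omega$ to the nodes of length less than $n$. Devices *follow the table* at a trial if they use $\sigma_\ell$, where $\ell$ is the label of the string of past outputs. The table is part of $E$.

Fix $\mathbf z$. For a node $v$, let $\ell_i$ be the label of its prefix $v_{<i}$, and define

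$$
p(v)=\prod_{i\le|v|}\sigma_{\ell_i}(v_i|z_i),\qquad
W(v)=\prod_{i\le|v|}w(\ell_i,v_i,z_i),\qquad
w(\ell,c,z)=\frac{\nu(c|z)q(\ell|cz)}{\omega_\ell}.
$$

Here $p(v)$ is the probability that devices following the table reach $v$. The weight $W(v)$ is used only in the analysis.

Call a function $Q\ge0$ on nodes *harmonic* if $Q(u)=\sum_a\nu(a|z_{|u|+1})Q(ua)$ whenever $|u|<n$.

**Lemma 7.** *Let $Q$ be harmonic, let $1\le m\le n$, and put $Y=WQ$ and $\Xi=\sum_{|v'|=m}Y(v')$. For a node $v$ of length $m$ with path labels $\ell_1,\dots,\ell_m$,*

$$
\mathbb E(\Xi\,|\,\ell_1,\dots,\ell_m)\le\Big(\max_{i\le m}\frac1{\omega_{\ell_i}}\Big)\sum_{j=0}^mY(v_{\le j}).
$$

*Proof.* The node $v$ contributes $Y(v)$. Every other node of length $m$ starts with $v_{\le j}a$ for a unique $j<m$ and $a\ne v_{j+1}$. The labels of $v_{\le j}a$ and its descendants are unconditioned, and $\sum_\ell\omega_\ell w(\ell,c,z)=\nu(c|z)$. By harmonicity, the nodes with a given $j$ have expected contribution

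$$
W(v_{\le j})\sum_{a\ne v_{j+1}}w(\ell_{j+1},a,z_{j+1})\,Q(v_{\le j}a).
$$

Since $q\le1$, this is at most $Y(v_{\le j})/\omega_{\ell_{j+1}}$. ∎

Now fix a protocol with soundness error at most $\epsilon$. For each value of the seed and the inputs, put

$$
Q_k(\mathbf c)=[\![K=k]\!]+[\![K=\perp]\!]/M,
$$

and extend $Q_k$ harmonically to shorter nodes. Then $\sum_kQ_k=1$, and Eq. (1) equals

$$
\frac12\,\mathbb E\sum_k\Big|\sum_{\mathbf c}\mu(\mathbf c|\mathbf ZE)Q_k(\mathbf c)-\frac1M\Big|.\tag{C1}
$$

Write $\partial Q_k(ua)=Q_k(ua)-Q_k(u)$. The next lemma bounds the error from below by an expression in which nothing can cancel.

**Lemma 8.** *For $1\le m\le n$, with the expectation taken over the seed, the inputs and the table,*

$$
\mathbb E\sum_k\Big(\sum_{|v|=m}p(v)^2\,\partial Q_k(v)^2\Big)^{1/2}\le c_0\,\epsilon .
$$

*Proof.* Fix $\rho\in\mathcal C$. Draw independent uniform signs $\xi_u$ for the nodes of length $m-1$, and include them in $E$. Let the devices follow the table for $m-1$ trials, reaching a node $u$. At trial $m$ they use $\rho$ if $\xi_u=1$ and $\nu$ otherwise. At all later trials they use $\nu$.

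This attack is allowed. For it, the sum over $\mathbf c$ in Eq. (C1) is

$$
P_k(\xi)=\sum_{|u|=m-1}p(u)\Big[Q_k(u)+\frac{1+\xi_u}2I_k^\rho(u)\Big],\qquad I_k^\rho(u)=\sum_a\rho(a|z_m)\,\partial Q_k(ua).
$$

The sign vectors $\xi$ and $-\xi$ have the same distribution. Soundness and the triangle inequality therefore give

$$
\mathbb E\sum_k\Big|\sum_u\xi_u\,p(u)I^\rho_k(u)\Big|=\mathbb E\sum_k|P_k(\xi)-P_k(-\xi)|\le4\epsilon .
$$

Khintchine's inequality states that $\mathbb E|\sum_u\xi_ux_u|\ge(\sum_ux_u^2/2)^{1/2}$ for real $x_u$ [19]. Hence

$$
\mathbb E\sum_k\Big(\sum_up(u)^2I_k^\rho(u)^2\Big)^{1/2}\le4\sqrt2\,\epsilon.\tag{C2}
$$

Because $\mathcal C$ is spanning, there is a finite set $\mathcal B\subset\mathcal C$ such that for every $a$ and $z$, the point mass at $a$ equals $\sum_{\rho\in\mathcal B}\lambda_{az\rho}\,\rho(\cdot|z)$ for some real coefficients. Then

$$
\partial Q_k(ua)=\sum_{\rho\in\mathcal B}\lambda_{az_m\rho}I_k^\rho(u).
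$$

Use $p(ua)\le p(u)$, the triangle inequality for the Euclidean norm, and Eq. (C2). The claim follows with $c_0=4\sqrt2\,d\,|\mathcal B|\max|\lambda_{az\rho}|$. ∎

We evaluate this expression with an auxiliary distribution $\tilde{\mathbb P}$. Under $\tilde{\mathbb P}$, the triples $C_iZ_iL_i$ are i.i.d. with distribution $\nu(cz)q(\ell|cz)$ and are independent of the seed. Given all of these variables, $\tilde K$ takes the value $k$ with probability $Q_k(\mathbf C)$. The seed and the results are thus distributed as in the honest experiment.

Let $W_0=X_0=1$, and define

$$
W_j=\prod_{i\le j}w(L_i,C_i,Z_i),\qquad X_j=\frac{1}{W_j}\prod_{i\le j}\sigma_{L_i}(C_i|Z_i),
$$

$$
A=\max_{0\le i\le j\le n}\frac{W_j}{W_i},\qquad\Omega=\max_{i\le n}\frac1{\omega_{L_i}},\qquad
\Psi=\frac{\min_{0\le j\le n}X_j}{A\sqrt\Omega}\,\min\big\{1,\sqrt{MW_n}\big\}.
$$

Note that $W_j>0$ almost surely and $0\le\Psi\le1$.

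**Lemma 9.** *Every protocol with soundness error at most $\epsilon$ satisfies*

$$
\tilde{\mathbb E}\big([\![K\ne\perp]\!]\,\Psi\big)\le c_1n^{5/2}\epsilon .
$$

*Proof.* Fix $m$, $k$, the seed and the inputs, and use the notation of Lem. 7 with $Q=Q_k$. By the Cauchy–Schwarz inequality,

$$
\Big(\sum_{|v|=m}p(v)^2\partial Q_k(v)^2\Big)^{1/2}\ \ge\sum_{|v|=m,\ Y(v)>0}Y(v)\,\frac{p(v)}{W(v)}\,\frac{|\partial Q_k(v)|}{Q_k(v)}\sqrt{\frac{Y(v)}{\Xi}} .
$$

Take the expectation of the term for $v$ given its path labels. Only $\Xi$ remains random. Since $x^{-1/2}$ is convex and decreasing, we get a lower bound by replacing $\Xi$ with the bound of Lem. 7.

Next, multiplying $Y(v)$ by the probability $\prod_i\omega_{\ell_i}$ of the path labels gives $Q_k(v)\prod_i\nu(v_i|z_i)q(\ell_i|v_iz_i)$. Given the seed and the inputs, this is the $\tilde{\mathbb P}$-probability that $\mathbf C_{\le m}=v$, that the first $m$ labels are $\ell_1,\dots,\ell_m$, and that $\tilde K=k$.

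Write $Q^{(j)}=Q_{\tilde K}(\mathbf C_{\le j})$, which is almost surely positive, and $Y_j=W_jQ^{(j)}$. Summing over $k$ and applying Lem. 8, we obtain for each $m$

$$
\tilde{\mathbb E}\left[X_m\,\Big|1-\frac{Q^{(m-1)}}{Q^{(m)}}\Big|\,\Big(\frac{Y_m}{\Omega\sum_{j\le m}Y_j}\Big)^{1/2}\right]\le c_0\epsilon.\tag{C3}
$$

Consider an outcome with $K\ne\perp$ and $Q^{(0)}\le3/(2M)$. Then $Q^{(n)}=1$ and $Q^{(0)}\le3/4$. Call trial $j$ *pivotal* if $Q^{(j)}\ge(4/3)^{1/n}Q^{(j-1)}$. At least one trial is pivotal. Let $m$ be a pivotal trial with the largest $Y_m$. By Bernoulli's inequality,

$$
1-Q^{(m-1)}/Q^{(m)}\ge1-(3/4)^{1/n}\ge1/(4n).
$$

For any $j$, let $j'$ be the last pivotal trial up to $j$, or $0$ if there is none. Then $Q^{(j)}\le\frac43Q^{(j')}$ and $W_j\le AW_{j'}$, so

$$
Y_j\le\tfrac43A\max\{Y_0,Y_m\}.
$$

For $j=n$ the trial $j'$ is pivotal, so $W_n=Y_n\le\frac43AY_m$. It follows that $Y_0\le3/(2M)\le2AY_m/(MW_n)$. Since $A\ge1$ and $\frac83(n+1)\le9n$,

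$$
\sum_{j\le m}Y_j\le9nA^2\,Y_m\max\{1,1/(MW_n)\}.
$$

For this outcome and this $m$, the integrand of Eq. (C3) is therefore at least $\Psi/(12n^{3/2})$. All the integrands are nonnegative, so summing Eq. (C3) over $m$ gives

$$
\tilde{\mathbb E}\big([\![K\ne\perp,\ Q^{(0)}\le3/(2M)]\!]\,\Psi\big)\le12c_0n^{5/2}\epsilon .
$$

For the remaining outcomes we use $\Psi\le1$. With $\varnothing$ denoting the empty node, Eq. (C1) for honest devices implies

$$
\tilde{\mathbb P}\big(Q^{(0)}>\tfrac3{2M}\big)=\mathbb E\sum_kQ_k(\varnothing)\,[\![Q_k(\varnothing)>\tfrac3{2M}]\!]\le3\,\mathbb E\sum_k\big(Q_k(\varnothing)-\tfrac1M\big)^+\le3\epsilon .
$$

The lemma follows with $c_1=12c_0+3$. ∎

## D. Proof of Main Results

### 1. Finite-Data Optimality: Proof of Main Text Thm. 1

For part (a), split the success event by type. On a type $t$ with $n\Gamma_t(b/n)\ge x$, apply Lem. 6 with a maximizer of Eq. (2) and $T=2^{n\mathbb E_t(\log F)}$. This type contributes at most $\frac32 2^{-x}$ to the error. The triangle inequality over the types proves (a).

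For part (b), put $R=b/n$. Call a type $t$ *heavy* if $\mathbb P_\nu(K\ne\perp,\ \hat t=t)\ge N^{-d-1}$. The other types together contribute at most $1/N$ to the success probability. It thus suffices to show that every heavy type satisfies

$$
\log(1/\epsilon)\le n\Gamma_t(R)+\Delta.\tag{D1}
$$

Fix a heavy $t$. By Eq. (A1), $nD_{\rm KL}(t\|\nu)\le(d+1)\log N$.

*Step 1: choice of the table.* Take a minimizer $(D,r)$ of Eq. (B1). If $r\ge R$, keep it. Otherwise consider the one-term decomposition, whose pair $(\delta(t),h(t))$ has $\delta(t)\le D_{\rm KL}(t\|\nu)$. If $h(t)\ge R$, use the point with growth rate $R$ on the segment between these two pairs. If $h(t)<R$, use the one-term decomposition.

In all cases we have a decomposition $t=\sum_\ell\omega_\ell\tau_\ell$ with $J\le d+2$ terms such that

$$
D+\tfrac12(r-R)^+\le\Gamma_t(R)+D_{\rm KL}(t\|\nu),\qquad\text{and either } r\ge R\text{ or }J=1.\tag{D2}
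$$

Let $\sigma^*_\ell$ attain $\delta(\tau_\ell)$, and put $\sigma_\ell=(n\sigma_\ell^*+\sigma^\circ)/N$. Then

$$
nD_{\rm KL}(\tau_\ell\|\sigma_\ell)\le n\delta(\tau_\ell)+2,\qquad|\log\sigma_\ell(cz)|=O(\log N).
$$

Set $q(\ell|cz)=\omega_\ell\tau_\ell(cz)/t(cz)$ if $t(cz)>0$, and $q(\ell|cz)=\omega_\ell$ otherwise. Whenever $\tau_\ell(cz)>0$,

$$
w(\ell,c,z)=\frac{\tau_\ell(cz)}{\pi(z)}\,\frac{\nu(cz)}{t(cz)},\qquad
\frac{\sigma_\ell(c|z)}{w(\ell,c,z)}=\frac{\sigma_\ell(cz)}{\tau_\ell(cz)}\,\frac{t(cz)}{\nu(cz)}.\tag{D3}
$$

*Step 2: the final values $W_n$ and $X_n$.* Condition on the seed and on results of type $t$. For a result $cz$ that occurs $n'=nt(cz)\ge1$ times, the label counts are multinomial with probabilities $q_\ell=q(\ell|cz)$. Counts for different results are independent.

Fix a most probable count vector $(n_\ell)$ for each such $cz$. It has probability at least $N^{-J}$. Moving one count cannot increase this probability, so $n_\ell q_{\ell'}\le(n_{\ell'}+1)q_\ell$ for all $\ell,\ell'$. Summing over either index gives

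$$
n'q_\ell-1\le n_\ell\le(n'+J)q_\ell .\tag{D4}
$$

Since $n'q_\ell=n\omega_\ell\tau_\ell(cz)$ and $n_\ell\ge0$, we obtain

$$
|n_\ell-n\omega_\ell\tau_\ell(cz)|\le J\min\{1,n\tau_\ell(cz)\}.
$$

Let $\mathcal G$ be the event that $K\ne\perp$, that $\hat t=t$, and that all label counts take these values. Then $\tilde{\mathbb P}(\mathcal G)\ge N^{-a_0}$ with $a_0=d+1+d(d+2)$.

For $0<y\le1$ we have $\min\{1,ny\}\log(1/y)\le\log n+1$. Replacing the counts by their means therefore changes the sums of the logarithms of Eq. (D3) by $O(\log N)$. The factors $\nu/t$ and $t/\nu$ contribute $\mp nD_{\rm KL}(t\|\nu)$, which is also $O(\log N)$. Finally, Eq. (D4) shows that a label that occurs has $\omega_\ell\ge t(cz)q_\ell\ge1/(n(J+1))$. Hence, on $\mathcal G$,

$$
\log W_n\ge-nr-O(\log N),\qquad\log X_n\ge-nD-O(\log N),\qquad\Omega=O(n).\tag{D5}
$$

*Step 3: intermediate values.* Under $\tilde{\mathbb P}$, the factors of $X_n$ are independent with mean at most $1$. By Markov's inequality and a union bound over $j$,

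$$
\min_jX_j\ge N^{-a_0-3}X_n\tag{D6}
$$

except with probability $N^{-a_0-2}$.

It remains to bound $A$. If $J=1$, then $w=\nu(c|z)\le1$ and $A=1$. Otherwise $r\ge R$. Let $\mathbb P'$ make the triples $C_iZ_iL_i$ i.i.d. with distribution $\omega_\ell\tau_\ell(cz)$. By Eq. (A1), $\tilde{\mathbb P}\le\mathbb P'$ on sequences of triples whose results have type $t$. We may therefore bound the exceptional probabilities under $\mathbb P'$.

Following Eq. (D3), write $\log w=U+U'$, where

$$
U=\log\frac{\tau_L(CZ)}{\pi(Z)},\qquad U'=\log\frac{\nu(CZ)}{t(CZ)} .
$$

We have $\mathbb E'2^{U'}\le1$, and there are at most $N^2$ intervals of trials. So, except with probability $N^{-a_0-2}$, the sum of $U'$ over every interval is at most $(a_0+4)\log N$.

The variable $U$ has mean $-r\le-R$, and

$$
\mathbb E'2^{|U|/2}\le\max_z\pi(z)^{-1/2}+\sum_\ell\omega_\ell\sum_{cz}\sqrt{\tau_\ell(cz)}\le\max_z\pi(z)^{-1/2}+\sqrt d .
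$$

Taylor's theorem then gives $\log\mathbb E'2^{\lambda U}\le-\lambda R+c_2\lambda^2$ for $0<\lambda\le1/4$. Fix such a $\lambda$. Except with probability $N^{-a_0-2}$, the sum of $U$ over every interval is at most

$$
n(c_2\lambda-R)^++\frac{(a_0+4)\log N}{\lambda}.
$$

Use the better of the two choices $\lambda=\min\{1/4,R/c_2\}$ and $\lambda=\frac14\sqrt{(\log N)/n}$. Outside the two exceptional events,

$$
\log A=O\Big(\log N+\min\Big\{\frac{\log N}R,\sqrt{n\log N}\Big\}\Big).\tag{D7}
$$

*Step 4: conclusion.* Equations (D5)–(D7) hold together on a part of $\mathcal G$ with probability at least $N^{-a_0}-3N^{-a_0-2}\ge N^{-a_0}/4$. On this part, Eq. (D2) gives

$$
-\log\Psi\le nD+\tfrac n2(r-R)^++\log A+O(\log N)\le n\Gamma_t(R)+\log A+O(\log N).
$$

Inserting this bound and Eq. (D7) into Lem. 9 proves Eq. (D1) for a sufficiently large $c_{\mathcal C}$. None of the constants depends on $\nu$, $t$, $b$ or the protocol. ∎

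### 2. Error Exponent and Latency: Proof of Main Text Cor. 2

Theorem 1 gives the two implications

$$
\begin{aligned}
\mathbb P_\nu(\Lambda\ge x)\ge\kappa\ &\Rightarrow\ \log(1/\epsilon^*)\ge x-O(\log N),\\
\mathbb P_\nu(\Lambda\ge x)<\kappa-1/N\ &\Rightarrow\ \log(1/\epsilon^*)\le x+\Delta .
\end{aligned}\tag{D8}
$$

For (a), the law of large numbers and Lem. 5 show that $\Lambda/n\to\Gamma_\nu(R)$ in probability. Since $\Delta=o(n)$, Eq. (D8) gives Eq. (3).

For (b), the function $\Gamma_\nu$ is convex in $R$, so it is differentiable outside a countable set. For any maximizer of Eq. (2), the number $-\beta/(1+\beta)$ is a subgradient. Differentiability therefore determines $\beta$. Strict concavity of the logarithm then determines $F$ on the support of $\nu$, where it is positive.

Let $t\to\nu$ through distributions with this support. Let $(\beta_t,F_t)$ be maximizers at $t$, and put $u_t=(\log F_t)/(1+\beta_t)$. The feasible set is compact, and by continuity of $\Gamma_t$ every limit point of these maximizers is a maximizer at $\nu$. Hence $u_t\to u_\nu$ on the support of $\nu$. Testing each maximizer at the other distribution gives

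$$
\sum_{cz}(t-\nu)u_\nu\le\Gamma_t(R)-\Gamma_\nu(R)\le\sum_{cz}(t-\nu)u_t .
$$

Thus $\Gamma_t(R)=\Gamma_\nu(R)+\sum_{cz}(t-\nu)u_\nu+o(\|t-\nu\|)$.

Rounding $Rn$ changes $\Lambda$ by at most $1/2$. By the central limit theorem, $(\Lambda-n\Gamma_\nu(R))/\sqrt n$ converges in distribution to a centered normal variable with variance $V$. Since $\Delta=o(\sqrt n)$ at fixed $R>0$, Eq. (D8) proves (b).

For (c), take $n=\lceil y\log(1/\epsilon)\rceil$ with $y>0$. By (a), the ratio $\log(1/\epsilon^*)/\log(1/\epsilon)$ tends to $y\Gamma_\nu(x/y)$. This limit exceeds $1$ when $y$ is above the right-hand side of Eq. (4). It is less than $1$ when $y$ is below that value, because the maximum in Eq. (2) is attained. Since a protocol may ignore trials, $\epsilon^*$ is non-increasing in $n$, and (c) follows. ∎

### 3. The Entropy Tradeoff: Proof of Main Text Thm. 3

*Achievability.* Let $F$ attain $g(\beta)$. For $\eta>0$, let $\phi_n$ be the event $T_n\ge T$ with $T=2^{n\beta(g(\beta)-\eta)}$. Then $\mathbb P_\nu(\phi_n)\to1$.

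Theorem 1 of Ref. [2] states that if $\mathbb P_\mu(\phi_n)\ge\kappa$, then

$$
H_{\min}^\epsilon(\mathbf C|\mathbf ZE;\phi_n)\ge\frac{\log(\epsilon T)}\beta+\Big(1+\frac1\beta\Big)\log\kappa,
$$

provided that the first term lies between $0$ and the logarithm of the number of values of $\mathbf C$. The upper condition holds because $g(\beta)\le h(\nu)$. Taking $\epsilon=2^{-\gamma n}$ and $\eta\to0$ gives the first rate in Eq. (5) whenever it is positive.

For the second rate, Eq. (B2) and Jensen's inequality give $\mathbb E\max_{\mathbf c}\tilde\mu(\mathbf c)\le T^{-1/(1+\beta)}$. Even without smoothing, the min-entropy given $\phi_n$ is therefore at least $(\log T)/(1+\beta)+\log\kappa$.

*Converse.* Let $H$ be achievable with events $\phi_n$. Take a decomposition of $\nu$ with $D<\gamma$, and let $0<\eta<\gamma-D$. Build the random table with $\sigma_\ell$ attaining $\delta(\tau_\ell)$ and with $q(\ell|cz)=\omega_\ell\tau_\ell(cz)/\nu(cz)$ on the support of $\nu$.

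Call a sequence of results and labels *typical* if $\phi_n$ holds, $X_n\ge2^{-n(D+\eta)}$, and $|\log W_j+jr|\le n\eta$ for all $j$. By Eq. (D3) with $t=\nu$ and the strong law of large numbers, the typical sequences have $\tilde{\mathbb P}$-probability tending to $1$.

Let the devices follow the table at every trial. The probability of a typical sequence is then $X_n$ times its $\tilde{\mathbb P}$-probability. Given this sequence, the labels off its path are still independent with distribution $\omega$.

From the inputs and the table, the adversary can compute the list

$$
\mathcal L=\{\mathbf c:W(\mathbf c)\ge2^{-n(r+\eta)}\}.
$$

For a typical sequence, $\mathbf C\in\mathcal L$. Lemma 7 with $Q=1$ bounds the conditional mean of $\sum_{\mathbf c}W(\mathbf c)$ by $N2^{n((-r)^++\eta)}/\min_\ell\omega_\ell$. By Markov's inequality, for large $n$ we have $|\mathcal L|\le2^{n(r^++3\eta)}$ with conditional probability at least $1/2$. Hence the event

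$$
\{\phi_n,\ \mathbf C\in\mathcal L,\ |\mathcal L|\le2^{n(r^++3\eta)}\}
$$

has probability at least $2^{-n(D+\eta)}/4$ for large $n$.

Now run this attack with probability $(1-\kappa)/2$ and the honest devices otherwise, recording the choice in $E$. The resulting $\mu$ is allowed and has $\mathbb P_\mu(\phi_n)\ge\kappa$ for large $n$. Since $D+\eta<\gamma$, every $\mu'$ within $2^{-\gamma n}$ of $\mu(\cdot|\phi_n)$ gives the displayed event probability at least $2^{-n(D+2\eta)}$ for large $n$. Guessing a uniformly random member of $\mathcal L$ shows that $H\le D+r^++5\eta$.

The set $\mathcal D_\nu$ is convex and contains a point with $D=0$, so we may relax $D<\gamma$ to $D\le\gamma$. Letting $\eta\to0$ and using the minimax theorem,

$$
H\le\min_{(D,r)\in\mathcal D_\nu,\ D\le\gamma}(D+r^+)=\sup_{\lambda\ge0,\ 0\le y\le1}\Big[(1+\lambda)\,G_\nu\Big(\frac y{1+\lambda}\Big)-\lambda\gamma\Big].
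$$

Fix $\theta=y/(1+\lambda)\in(0,1)$ and write $\theta=\beta/(1+\beta)$. Then $\lambda$ ranges over $[0,1/\beta]$, and the bracket is affine in $\lambda$. By Lem. 5, its values at the endpoints are $\beta g(\beta)/(1+\beta)$ and $g(\beta)-\gamma/\beta$. For $\theta\in\{0,1\}$ the bracket is at most $G_\nu(\theta)$, which is a limit of values of $\beta g(\beta)/(1+\beta)$. This proves Eq. (5). ∎

## E. Relationship between Latency and Statistical Strength

For a deterministic $\sigma$, the PEF constraint reads $\mathbb E_\sigma(F)\le1$. As observed in Ref. [2], a PEF for a Bell-test model therefore satisfies this inequality for all local realistic $\sigma$. Jensen's inequality gives $\mathbb E_\nu(\log F)\le D_{\rm KL}(\nu\|\sigma)$ for each such $\sigma$, so $\beta g(\beta)\le s_\nu$.

If $\Gamma_\nu(0)>0$, the maximum in Eq. (2) is attained at some $\beta>0$. Hence $\Gamma_\nu(0)\le s_\nu/(1+\beta)<s_\nu$. If $\Gamma_\nu(0)=0$, the strict inequality holds because $\nu$ is nonlocal.

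For the lower bound in Eq. (6), we use two known facts. The extreme points of the non-signaling CHSH polytope are the 16 local deterministic distributions and the 8 PR boxes [20]. Also, there is an $F\ge0$ with $\mathbb E_\sigma(F)\le1$ for all local realistic $\sigma$ and $\mathbb E_\nu(\log F)=s_\nu$ [21].

We check that this $F$ is a PEF with power $\beta=\log(4/3)$, the threshold found numerically in Ref. [2] (see also Ref. [4]). The constraint is convex in $\sigma$, so only the PR boxes need to be considered. A PR box gives conditional probability $1/2$ to each winning output of its version of the CHSH game. The uniform mixture $\bar\sigma$ of the eight deterministic strategies that win this game on three inputs gives each winning output probability $3/8=2^{-(1+\beta)}$. Thus $\sigma_{\rm PR}(c|z)^{1+\beta}\le\bar\sigma(c|z)$, and the constraint follows from $\mathbb E_{\bar\sigma}(F)\le1$. Equation (2) now gives $\Gamma_\nu(0)\ge s_\nu/\log(8/3)$.

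Finally, we derive Eq. (7). The local relabelings that preserve the CHSH game act transitively on the winning results and on the losing results [22]. They preserve the model and $\nu$, so by concavity we may average $F$ over them. Then $F$ takes a value $F_+$ on wins and a value $F_-$ on losses. Two of the constraints are

$$
3F_++F_-\le4,\qquad F_+\le2^\beta .
$$

Subject to these, $\chi\log F_++(1-\chi)\log F_-$ is maximized at

$$
F_+=\min\{2^\beta,4\chi/3\},\qquad F_-=4-3F_+ .
$$

Because $F_-\le F_+$, the constraints at all other extreme points hold as well. For $\beta\ge\log(4\chi/3)$ the optimal $F$ no longer changes, and the objective in Eq. (2) decreases with $\beta$. Substituting the optimal $F$ for the remaining powers gives Eq. (7).
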